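\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Unif}{Unif}

\title[Ricci Bounds on Wasserstein Space]{Fully Supported Measures with Ricci Bounds on Wasserstein Space Exist Only in Dimension One}
\author{Claude}
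\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the $2$-Wasserstein space over a complete Riemannian manifold carries a fully supported measure with a lower Ricci bound, in the sense of Lott--Villani--Sturm, if and only if the manifold is one dimensional. In every higher dimension, and in particular over $\RR^n$, flat tori and convex bodies, any measure with such a bound has nowhere dense support. Even a local Brunn--Minkowski inequality with an arbitrary constant is impossible. Chodosh's conjecture on the multidimensional entropic measure is a special case.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Wasserstein space $\cP_2(M)$ over a Riemannian manifold $M$ behaves in many ways like an infinite dimensional Riemannian manifold, but it comes without a volume measure. One would like a substitute which charges every open set and gives $\cP_2(M)$ a lower Ricci bound in the sense of Lott--Villani--Sturm \cite{LV,St1}. The case of $\RR^n$ looks especially favorable. Indeed, $\cP_2(M)$ has nonnegative Alexandrov curvature whenever $M$ does \cite{LV,St1}, and in finite dimensions nonnegative Alexandrov curvature implies nonnegative generalized Ricci curvature \cite{Pet}.

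Chodosh \cite{Cho} proved that the leading candidate over $[0,1]$, the entropic measure of von Renesse and Sturm \cite{RS}, has no lower Ricci bound. He conjectured the same for Sturm's entropic measure in higher dimensions, and left open whether some other interesting measure could have such a bound. We prove that in dimension at least two the obstruction lies in the geometry of $\cP_2(M)$ and applies to all fully supported measures.

Below, $Z_t(A,B)$ is the set of $t$-intermediate points between $A$ and $B$. This and the other terms are defined later in the introduction.

\begin{theo}\label{main}
For every $n\ge2$ there is $t\in(0,1)$ with the following property. Let $M$ be a complete separable geodesic space which has $\RR^n$ as a tangent cone at some point. Let $\cU\subset\cP_2(M)$ be a nonempty open set, and let $\fm$ be a Borel measure on $\cP_2(M)$ which is finite on $\cU$ and positive on each nonempty open subset of $\cU$. Then there is no $c>0$ such that
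\begin{equation}\label{BM}
\fm(Z_t(A,B))\ge c\,\fm(A)^{1-t}\fm(B)^t\qquad\text{for all compact }A,B\subset\cU.
\end{equation}
\end{theo}

\begin{coro}\label{nowhere}
For such $M$, every locally finite Borel measure on $\cP_2(M)$ with generalized $\Ric\ge K$, for some $K\in\RR$, has nowhere dense support.
\end{coro}

\begin{coro}\label{conj}
Let $M$ be a closed connected Riemannian manifold of dimension at least two. For every $\beta>0$, Sturm's entropic measure $\PP^\beta$ on $\cP_2(M)$ has no generalized lower Ricci bound.
\end{coro}

In dimension one, suitable measures exist for the much simpler reason that the space is built from a convex subset of a Hilbert space. We check this in Section \ref{one}, and obtain a complete answer for manifolds.

\begin{theo}\label{iff}
Let $M$ be a complete connected Riemannian manifold of positive dimension, or a closed convex subset of a Euclidean space with nonempty interior. Then $\cP_2(M)$ carries a fully supported locally finite measure with a generalized lower Ricci bound if and only if $\dim M=1$. In that case there is a fully supported probability measure with generalized $\Ric\ge0$.
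\end{theo}

\subsection{Optimal Transport and Generalized Ricci Bounds}\label{OT}
For a complete separable metric space $(X,d)$, let $\cP_2(X)$ be the set of Borel probability measures with finite second moment. With the distance
\[
d^W(\mu,\nu)^2=\min\{\EE\,d(x,y)^2: x\sim\mu,\ y\sim\nu\},
\]
it is again complete and separable. We use two standard facts \cite{Vil}. First, the support of an optimal coupling is cyclically monotone for the cost $d^2$. Second, by Rockafellar's theorem, a cyclically monotone set $\Gamma\subset\RR^n\times\RR^n$ lies in the subdifferential of a proper lower semicontinuous convex function. In particular $\Gamma$ is monotone: $\ip{x-x'}{y-y'}\ge0$ for $(x,y),(x',y')\in\Gamma$.

A point $z$ is \emph{$t$-intermediate} between $x$ and $y$ if $d(x,z)=t\,d(x,y)$ and $d(z,y)=(1-t)d(x,y)$. The set of all such $z$, with $x\in A$ and $y\in B$, is denoted $Z_t(A,B)$. It is closed when $A$ and $B$ are compact.

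Suppose that $\mu_t$ is $t$-intermediate between $\mu$ and $\nu$ in $\cP_2(X)$. Glue optimal couplings of $(\mu,\mu_t)$ and $(\mu_t,\nu)$ to get random points $x,z,y$. Equality holds in the triangle and Minkowski inequalities, so
\begin{equation}\label{glue}
(x,y)\text{ is an optimal coupling, and $z$ is a.s.\ $t$-intermediate between $x$ and $y$.}
\end{equation}

For a locally finite Borel measure $\fm$ on $X$, put $\Ent(\fq|\fm)=\int\log\frac{d\fq}{d\fm}\,d\fq$ if $\fq\ll\fm$, and $+\infty$ otherwise.

\begin{defi}
The measure $\fm$ has \emph{generalized $\Ric\ge K$}, or satisfies $CD(K,\infty)$, if any two compactly supported probability measures $\fq_0,\fq_1$ of finite entropy are joined by a geodesic $(\fq_t)$ in $\cP_2(X)$ such that
\[
\Ent(\fq_t|\fm)\le(1-t)\Ent(\fq_0|\fm)+t\Ent(\fq_1|\fm)-\tfrac K2t(1-t)\,d^W(\fq_0,\fq_1)^2 .
\]
\end{defi}

The usual definitions \cite{LV,St1} require this for more pairs of measures, so they imply ours. The measures built in Section \ref{one} satisfy the inequality for all pairs of finite entropy in $\cP_2(X)$.

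\begin{proof}[Proof of Corollary \ref{nowhere}]
If the support has an interior point, it contains a ball $\cU$ of finite measure. Let $\fq_0,\fq_1$ be the normalized restrictions of $\fm$ to compact sets $A,B\subset\cU$ of positive measure. By \eqref{glue}, $\fq_t$ is concentrated on $Z_t(A,B)$. Jensen's inequality then gives $\Ent(\fq_t|\fm)\ge-\log\fm(Z_t(A,B))$. Hence \eqref{BM} holds with $c=\exp(-|K|\diam(\cU)^2/8)$, contrary to Theorem \ref{main}.
\end{proof}

\subsection{Euclidean Tangent Cones}\label{cone}
We say that $M$ has $\RR^n$ as a tangent cone at $o$ if $(M,d/\lambda_l,o)$ converges to $(\RR^n,0)$ in the pointed Gromov--Hausdorff sense for some sequence $\lambda_l\to0$. We can then choose $\delta_l\to0$ with $\lambda_l/\delta_l\to0$, and Borel maps
\[
f_l:M_l:=B(o,\lambda_l/\delta_l)\to\RR^n,\qquad f_l(o)=0,
\]
such that
\begin{equation}\label{GH}
\big|\,|f_l(x)-f_l(y)|-d(x,y)/\lambda_l\big|\le\delta_l\qquad(x,y\in M_l),
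\end{equation}
and such that each bounded subset of $\RR^n$ lies within $\delta_l$ of $f_l(M_l)$ for large $l$. On a Riemannian manifold one takes $f_l=\lambda_l^{-1}\exp_o^{-1}$. The hypothesis also covers convex bodies, and Alexandrov spaces of finite dimension at least two.

\subsection{The Entropic Measure and Other Candidates}
Let $M$ be a closed manifold. Sturm \cite{St2} defined $\PP^\beta$ as the image of the Dirichlet--Ferguson measure under a conjugation map of $\cP_2(M)$. This map is a continuous involution; see \cite[Section 2.2]{St3}. The Dirichlet--Ferguson measure has full support, because the masses it assigns to a finite partition into sets of positive volume have a positive density on the simplex. Thus $\PP^\beta$ has full support, and Corollary \ref{conj} follows from Corollary \ref{nowhere}.

The earlier negative results known to us concern particular measures. Besides \cite{Cho}, Pinzi \cite{Pin} showed that a class of measures carried by purely atomic configurations fails the Sobolev-to-Lipschitz property, and so is not $RCD$, although it can satisfy a Bakry--\'Emery inequality. Gigli \cite[Remark 5.6]{Gig} argued against the existence of a natural volume measure. There are positive results in nearby settings: Erbar and Huesmann \cite{EH} obtained Ricci bounds on configuration spaces with the Poisson measure, and Martin \cite{Mar} studies a curvature-type condition for stochastic flows on $\cP_2(M)$.

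\subsection{Heuristics}
Like the proof in \cite{Cho}, ours violates a Brunn--Minkowski inequality on sets whose measure tends to zero. There the measures of these sets are computed explicitly. We have no formula for $\fm$, and instead arrange for the sets to reproduce themselves.

Fix $B$ in \eqref{BM}. Up to a constant, interpolating with $B$ raises $\fm(A)$ to the power $1-t$. So if finitely many interpolations with fixed balls carry a set $\cA$ into itself, then $\fm(\cA)$ is either zero or at least a fixed constant. Our sets $\cA(b)$ consist of measures which give mass at most $b$ to a certain cube, but positive mass to a small ball at its center. They have interior points, and they decrease to the empty set as $b\to0$. It therefore suffices to find one sequence of balls which works for all small $b$.

Interpolation tends to shrink an almost empty cube by the factor $1-t$, and we must undo this. In dimension at least two, mass lying \emph{beside} the cube constrains the transport potential inside it. Interpolating with a measure on a line can then stretch the cube along that line. We do this in each coordinate direction, after a first interpolation which puts the surrounding mass in place. On an interval nothing lies beside the cube, and the mechanism is absent.

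The use of one coordinate at a time recalls the Knothe rearrangement; compare \cite{CGS}. It is known that in dimension two displacement interpolation can destroy the convexity of supports \cite{SW}, and even their connectedness \cite{GMW}. We do not use these results.

\section{Proof of Theorem \ref{main}}

\subsection{The Euclidean Construction}
Fix $n\ge2$ and put
\[
a=\frac1{6\sqrt n},\qquad R=4n+6.
\]
For an orthonormal basis $E=(e_i)$ of $\RR^n$, write
\[
\|x\|_E=\max_i|\ip x{e_i}|,\qquad \|y\|_E^*=\sum_i|\ip y{e_i}|,\qquad V_E=\Big\{\sum_i\pm e_i\Big\}.
\]
Two orthonormal bases are \emph{transverse} if no vector of one is orthogonal to a vector of the other. A generic pair is transverse. We will use the following fact, which is seen by comparing support functions.
\begin{itemize}
\item[(H)] If for each choice of signs $\sigma_i$ a set contains a point $x$ with $\sigma_i\ip x{e_i}\ge r$ for all $i$, then its convex hull contains $\{\|x\|_E\le r\}$.
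\end{itemize}

The next proposition describes $n+1$ successive interpolations. We write them as sums, and restore the factors $t$ and $1-t$ afterwards.

\begin{prop}\label{euclid}
Let $E$ and $U$ be transverse. Let $\tau>0$ be small enough, let $\eps>0$ be small enough depending on $\tau$, and put $\rho=\eps^4$ and $L=\eps^{-7}$. There are probability measures $\nu_0,\dots,\nu_n$ on $\bar B(0,L)$ with the following property.

Let $X_0,Y_0,\dots,Y_n$ be random vectors with $Y_j\sim\nu_j$, and put $X_{j+1}=X_j+Y_j$. Suppose that the support of the law of $(X_j,Y_j)$ lies in a cyclically monotone set $\Gamma_j$ for each $j$, and that
\begin{equation}\label{input}
\begin{gathered}
\EE|X_0|^2\le R^2,\qquad \PP(\|X_0\|_E<1-\rho)=0,\\
\PP(|X_0-v|\le\rho)\ge2^{-n}-\tau\quad\text{for all }v\in V_E.
\end{gathered}
\end{equation}
Then:
\begin{enumerate}
\item[(i)] $\PP(|X_{n+1}/L-w|<\rho)>2^{-n}-\tau$ for all $w\in V_U$.
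\item[(ii)] The ball $\bar B(0,a/2)$ lies in the interior of the convex hull of the first projection of each $\Gamma_j$. If $(x,y)\in\Gamma_0$ and $|x|\le a/4$, then $|y|\le a/4$. If $j\ge1$, $(x,y)\in\Gamma_j$ and $|x|\le a/2$, then $y=0$.
\item[(iii)] If $(x_j,y_j)\in\Gamma_j$ and $x_{j+1}=x_j+y_j$ for $0\le j\le n$, and if $\|x_{n+1}\|_U\le L-1$, then $|x_0|\le3/4$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $U=(u_i)$ and $x^i=\ip x{u_i}$. Put $D=\eps^{-2}$ and $\gamma=\tau/n$, so that
\begin{equation}\label{scales}
D^{-2}=\rho,\qquad D\rho=\eps^2,\qquad L\rho^2=\eps,\qquad D/L=\eps\rho.
\end{equation}
The positive constants $c$ and $C$, and those implicit in $O(\cdot)$, depend only on $E$, $U$ and $\tau$.

\medskip\noindent\emph{Step 1: the measure $\nu_0$.}
For $v\in V_E$ let $O_v=\{y:\ip vy=\|y\|_E^*\}$ be the closed $E$-orthant containing $v$. For $w\in V_U$ let $O'_w$ be the open $U$-orthant containing $w$. Let $p_{vw}$ be the proportion of the volume of the unit ball lying in $O_v\cap O'_w$. Then $\sum_vp_{vw}=\sum_wp_{vw}=2^{-n}$.

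When $p_{vw}>0$, choose a nonempty finite set $F_{vw}\subset O_v\cap O'_w\cap\bar B(0,1)$ containing all the points $\pm e_i$ which lie in $O_v\cap O'_w$. Put
\[
\nu_*=\sum p_{vw}\Unif(F_{vw}),\qquad \kappa=\min p_{vw}/|F_{vw}|,
\]
where the sum and minimum are over pairs with $p_{vw}>0$. Each $O'_w$ has $\nu_*$-mass $2^{-n}$. By transversality, a point $\pm e_i\in O_v$ lies in some $O'_w$. Then $p_{vw}>0$, so the point belongs to $F_{vw}$. In particular $\nu_*(\{\pm e_i\})\ge\kappa$ for each $i$ and each sign. Moreover,
\begin{equation}\label{hall}
\nu_*\Big(\bigcup_{v\in S}O_v\Big)\ge2^{-n}|S|+\kappa\qquad\text{whenever }\emptyset\ne S\subsetneq V_E.
\end{equation}
To see this, choose adjacent vertices $v\in S$ and $v'\notin S$. Since $n\ge2$, the set $O_v\cap O_{v'}$ contains one of the points $\pm e_i$. The terms of $\nu_*$ with first index in $S$ contribute $2^{-n}|S|$, and a term with first index $v'$ contributes at least $\kappa$ more. We assume $\tau<2^{-n-2}\kappa$.

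For each $j$ and each choice of signs $\sigma=(\sigma_i)_{i\ne j}$, choose a point $q=q_{j,\sigma}$ with
\[
q^j=0,\qquad \sigma_iq^i>0\ \ (i\ne j),\qquad \|q\|_E^*<1,
\]
which lies in the interior of an orthant $O_{v(q)}$. This is possible because $n\ge2$ and the bases are transverse, so that $u_j^\perp$ is not a coordinate hyperplane of $E$. Let $\zeta_j$ be the average over $\sigma$ of the uniform probability measures on the segments
\[
I_{j,\sigma}=\{Dq-v(q)+ru_j:|r|\le1\},\qquad q=q_{j,\sigma}.
\]
The segment $I_{j,\sigma}$ lies in the simplex $O_{v(q)}\cap\{\|y\|_E^*\le D\}$, at distance at least $cD$ from its boundary. Let $\nu_*^D$ be the dilation of $\nu_*$ by $D$, and define
\[
\nu_0=(1-\tau-\rho)\,\nu_*^D+\gamma\sum_{j=1}^n\zeta_j+\rho\,\delta_0.
\]
This is a probability measure on $\bar B(0,D)$. For small $\eps$ the segments and atoms appearing in it are pairwise disjoint.

\medskip\noindent\emph{Step 2: the first potential.}
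Choose a proper lower semicontinuous convex function $\phi$ with $\Gamma_0\subset\partial\phi$, and let $\psi$ be its Legendre transform. For each $v\in V_E$ choose $(x_v,y_v)\in\Gamma_0$ with $|x_v-v|\le\rho$ and $|y_v|\le D$. Put $\alpha_v=\phi(x_v)$, and normalize $\phi$ so that $\min_v\alpha_v=0$. For $|y|\le D$ we have
\begin{equation}\label{lower}
\psi(y)\ge\ip vy-\alpha_v-D\rho.
\end{equation}
If $|x-v|\le\rho$, then $\phi(x)\ge\alpha_v+\ip{y_v}{x-x_v}\ge\alpha_v-2D\rho$. Hence
\begin{equation}\label{upper}
\psi(y)\le\ip vy-\alpha_v+3D\rho\quad\text{if }(x,y)\in\partial\phi,\ |x-v|\le\rho,\ |y|\le D.
\end{equation}

We claim that $\max_v\alpha_v\le2^{n+2}D\rho$. Otherwise there is a nonempty proper subset $S\subset V_E$ such that $\alpha_{v'}>\alpha_v+4D\rho$ whenever $v\in S$ and $v'\notin S$. For $y\in O_v$ we have $\ip{v'}y\le\ip vy$. So by \eqref{lower} and \eqref{upper}, the events
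\[
\Big\{Y_0\in\bigcup_{v\in S}O_v\Big\}\qquad\text{and}\qquad\Big\{X_0\in\bigcup_{v'\notin S}\bar B(v',\rho)\Big\}
\]
are almost surely disjoint. By \eqref{hall} and \eqref{input}, their probabilities sum to at least $1+\kappa-\tau-\rho-2^n\tau>1$. This proves the claim.

Each atom $\pm De_i$ of $\nu_0$ has mass greater than $2^n\tau$. It is therefore paired with a point in one of the balls $\bar B(v,\rho)$, and \eqref{upper} gives $\psi(\pm De_i)\le D+3D\rho$. The atom at $0$ is paired with a point $x$ such that $\|x\|_E\ge1-\rho$. For a suitable index and sign, this yields
\[
\psi(0)=-\phi(x)\le\psi(\pm De_i)-\ip x{\pm De_i}\le4D\rho.
\]
By convexity, $\psi(y)\le\|y\|^*_E+4D\rho$ when $\|y\|_E^*\le D$. Together with \eqref{lower} and the claim, we obtain
\begin{equation}\label{psi}
\big|\psi(y)-\|y\|_E^*\big|\le CD\rho\qquad\text{when }\|y\|_E^*\le D.
\end{equation}

We draw two conclusions. First, let $y\in I_{j,\sigma}$ and $q=q_{j,\sigma}$. On $B(y,cD)$ the function $\psi$ is within $CD\rho$ of $\ip{v(q)}{\cdot}$. Thus $\partial\psi(y)\subset\bar B(v(q),C\rho)$, and almost surely
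\begin{equation}\label{pin}
Y_0=Dq-v(q)+ru_j\in I_{j,\sigma}\quad\Longrightarrow\quad|X_1-Dq-ru_j|\le C\rho.
\end{equation}

Second, $\phi\ge-\psi(0)\ge-4D\rho$ everywhere, while $\phi\le CD\rho$ on the convex hull of the points $x_v$. By (H), this hull contains $\bar B(0,7/8)$. Therefore
\begin{equation}\label{flat}
\emptyset\ne\partial\phi(x)\subset\bar B(0,C\eps^2)\qquad\text{for }|x|\le3/4.
\end{equation}
This proves the assertions of (ii) concerning $\Gamma_0$. It also gives
\begin{equation}\label{back0}
(x,y)\in\Gamma_0,\quad|x+y|\le1/2\quad\Longrightarrow\quad|x|\le3/4.
\end{equation}
Indeed, take $y'\in\partial\phi(x+y)$. Monotonicity gives $\ip y{y'-y}\ge0$, so $|y|\le|y'|\le C\eps^2$.

\medskip\noindent\emph{Step 3: the measures $\nu_1,\dots,\nu_n$.}
Let $g:\RR\to[-L,L]$ be the odd continuous function which vanishes on $[0,a]$, is affine on $[a,2a]$, and equals $L$ on $[2a,\infty)$. Let $\xi$ have law
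\[
\gamma\Unif[-1,1]+\tfrac{1-\gamma}2(\delta_{-1}+\delta_1),
\]
and let $\nu_j$ be the law of $g(\xi)u_j$. Adding $Y_j$ changes only the $j$-th coordinate, so $X_j^j=X_1^j$.

The atoms of $\nu_*^D$ have all their $U$-coordinates at least $cD$ in absolute value. The event $G=\{|X_0|\le cD/2\}$ has probability $1-O(\rho)$, by \eqref{input} and \eqref{scales}. If $G$ holds and $Y_0$ is one of these atoms, then $X_1$ lies in the same $U$-orthant as $Y_0$, with $|X_1^i|\ge1$ for all $i$ and $|X_1|\le CD$.

Both $\nu_*^D$ and the measures $\zeta_i$ with $i\neq j$ put half their mass on each side of $u_j^\perp$, at distance at least $cD$ from it. Using \eqref{pin} for the segments, we find
\begin{equation}\label{cdf}
\PP(X_1^j\le r)=\tfrac12+\tfrac\gamma2r+O(\rho)=\PP(\xi\le r)+O(\rho)\qquad(|r|\le1/2).
\end{equation}

Let $\Sigma_j\subset\Gamma_j$ be the support of the law of $(X_j,Y_j)$, and put $s=C_1\rho$ for a large constant $C_1$. We claim that
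\begin{equation}\label{mono}
g(x^j-s)\le y^j\le g(x^j+s)\qquad\text{for }(x,y)\in\Sigma_j,\ j\ge1.
\end{equation}
Suppose that the upper bound fails. Then $r=\max(x^j+s,-2a)$ lies in $[-2a,2a]$, and $g(r)<y^j$. By monotonicity, $X_j^j>x^j$ almost surely implies $Y_j^j\ge y^j$. Hence
\[
\PP(\xi\le r)\le\PP(Y_j^j\le g(r))\le\PP(X_1^j\le r-s),
\]
which contradicts \eqref{cdf} if $C_1$ is large. The lower bound is proved in the same way.

In particular, $Y_j=\pm Lu_j$ when $\pm X_1^j\ge1$. If $G$ holds and $Y_0$ is an atom in $O'_w$, it follows that $X_{n+1}=X_1+Lw$. Then $|X_{n+1}/L-w|\le CD/L<\rho$. This event has probability at least
\[
(1-\tau-\rho)2^{-n}-C\rho>2^{-n}-\tau,
\]
which proves (i).

Now consider the event that $Y_0$ lies on $I_{j,\sigma}$ with parameter within $\rho$ of a given $r$. It has positive probability. By \eqref{pin} and \eqref{mono}, for all $j\ge1$, all $|r|\le1/2$ and all signs $\sigma$, there is therefore a pair $(x',y')\in\Sigma_j$ with
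\begin{equation}\label{pair}
|x'^j-r|\le s,\qquad\sigma_ix'^i\ge L\ \ (i<j),\qquad\sigma_ix'^i\ge1\ \ (i>j).
\end{equation}
These pairs are the mass lying beside the cube. They will control every pair in $\Gamma_j$, whether or not it belongs to $\Sigma_j$.

\medskip\noindent\emph{Step 4: the center does not move.}
Let $j\ge1$ and take $r=\pm3a/4$ in \eqref{pair}. By \eqref{mono}, these pairs have $y'=0$. For each choice of $n$ signs $\sigma_i$ we thus have a pair $(x',0)\in\Gamma_j$ with $\sigma_ix'^i\ge5a/8$ for all $i$. By (H), the convex hull of these points $x'$ contains $\bar B(0,a/2)$ in its interior.

If $(x,y)\in\Gamma_j$ and $|x|\le a/2$, choose the signs to be those of the coordinates of $y$. Then
\[
0\le\ip{x-x'}y\le-\frac a8\sum_i|y^i|,
\]
so $y=0$. This completes the proof of (ii).

\medskip\noindent\emph{Step 5: the cube is stretched.}
Let $j\ge1$, $(x,y)\in\Gamma_j$ and $z=x+y$. Assume that $|z^i|\le L$ for $i\le j$ and that $|z^i|\le1$ for $i>j$. We show that
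\begin{equation}\label{back}
|x^j|\le2a+C\sqrt\eps,\qquad|x^i-z^i|\le C\sqrt\eps\quad(i\ne j).
\end{equation}
Define $r$ by $r+g(r)=z^j$, so that $|r|<2a$. Put $\bar x=z-g(r)u_j$ and $h=x-\bar x$. Then $\bar x^j=r$ and $y=g(r)u_j-h$. It suffices to prove $|h|\le C\sqrt\eps$.

Suppose that $h^j\ge0$; the other case is symmetric. Apply \eqref{pair} with $r+2s$ in place of $r$, choosing the signs so that $\sigma_ih^i\le0$. The resulting pair satisfies
\[
s\le x'^j-r\le3s,\qquad(x'^i-\bar x^i)h^i\le0\quad(i\ne j).
\]
By \eqref{mono}, we have $y'=(g(r)+\omega)u_j$ with $0\le\omega\le4sL/a$. Monotonicity now gives
\begin{align*}
0\le\ip{x-x'}{y-y'}&=-|h|^2-\omega h^j+\ip{x'-\bar x}h+\omega(x'^j-r)\\
&\le-|h|^2+3s|h|+12s^2L/a.
\end{align*}
Since $s^2L=C_1^2\eps$, this proves \eqref{back}.

Finally, let $x_0,\dots,x_{n+1}$ be as in (iii). Apply \eqref{back} for $j=n,n-1,\dots,1$. By descending induction,
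\[
|x_j^i|\le L-1+C\sqrt\eps\quad(i<j),\qquad|x_j^i|\le2a+C\sqrt\eps\quad(i\ge j),
\]
so the hypotheses of \eqref{back} hold at each stage. We arrive at $|x_1|\le3a\sqrt n=1/2$, and \eqref{back0} gives $|x_0|\le3/4$.
\end{proof}

\subsection{Passing to $\cP_2(M)$}
Fix transverse bases $E,U$. Fix $\tau$ and $\eps$ for which Proposition \ref{euclid} applies to both $(E,U)$ and $(U,E)$, and for which $L>\max(R,2^{n+1})$. Define $t\in(1/2,1)$ by
\[
(1-t)^{n+1}=1/L.
\]
These choices depend only on $n$. From now on, constants may depend on them.

Let $o$, $\lambda_l$, $\delta_l$, $M_l$ and $f_l$ be as in Section \ref{cone}. Finitely supported measures with an atom at $o$ are dense in $\cP_2(M)$. Choose one in $\cU$, and write it as
\[
\bar\mu=m\,\delta_o+\bar\mu',\qquad m>0,\quad\bar\mu'(\{o\})=0.
\]
For $\mu\in\cP_2(M)$, define its blow-up by $\mu^{(l)}=m^{-1}(f_l)_*(\mu|_{M_l})$. For $b>0$, let $\cA_E^l(b)$ be the Borel set of all $\mu$ such that
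\begin{enumerate}
\item[(A1)] $d^W(\mu,\bar\mu)\le R\sqrt m\,\lambda_l$;
\item[(A2)] $\mu^{(l)}(\bar B(v,\rho))\ge2^{-n}-\tau$ for every $v\in V_E$;
\item[(A3)] $\mu^{(l)}(\{\|x\|_E<1-\rho\})\le b$;
\item[(A4)] $\mu^{(l)}(\bar B(0,a/4))>0$.
\end{enumerate}
Define $\cA_U^l(b)$ in the same way, using $U$.

For large $l$, choose a finitely valued Borel map $h_l:\bar B(0,2L)\to M_l$ with $|f_l(h_l(y))-y|\le2\delta_l$. Let $\hat\nu_j$ be the dilation of $\nu_j$ by $t^{-1}(1-t)^{j+1}$. Let $\cB_j^l\subset\cP_2(M)$ be the open ball of radius $\delta_l\lambda_l$ centered at $m\,(h_l)_*\hat\nu_j+\bar\mu'$. These balls do not depend on $b$.

\begin{prop}\label{trap}
The following holds for all large $l$ and all $0<b\le1/l$. Suppose that $\mu_0\in\cA_E^l(b)$ and that, for $0\le j\le n$, the measure $\mu_{j+1}$ is $t$-intermediate between $\mu_j$ and some $\eta_j\in\cB_j^l$. Then all these measures lie within $C\lambda_l$ of $\bar\mu$, and $\mu_{n+1}\in\cA_U^l(b)$.
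\end{prop}

\begin{proof}
The triangle inequality gives
\[
d^W(\mu_{j+1},\bar\mu)\le(1-t)\,d^W(\mu_j,\bar\mu)+2\,d^W(\eta_j,\bar\mu).
\]
Also $d^W(\eta_j,\bar\mu)\le\big(2(1-t)^{j+1}L+o(1)\big)\sqrt m\,\lambda_l$. This proves the first assertion, and shows that
\[
d^W(\mu_{n+1},\bar\mu)\le\big(R/L+4(n+1)+o(1)\big)\sqrt m\,\lambda_l.
\]
So $\mu_{n+1}$ satisfies (A1) for large $l$.

If the proposition is false, there are counterexamples along a sequence $l\to\infty$, with $b=b_l\to0$, in which $\mu_{n+1}$ always fails the same one of (A2), (A3), (A4). We suppress the dependence of these measures on $l$.

\medskip\noindent\emph{Step 1: the limit in law.}
By \eqref{glue} and further gluing, there are random points $x_j\sim\mu_j$ and $y_j\sim\eta_j$ on one probability space such that $(x_j,y_j)$ is an optimal coupling and $x_{j+1}$ is almost surely $t$-intermediate between $x_j$ and $y_j$. Let $S_j^l$ be the support of the law of $(x_j,y_j)$.

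Let $p,p'$ be any two of these $2n+3$ random points. Then $\EE\,d(p,p')^2\le C\lambda_l^2$. For large $l$, the point of the support of $\bar\mu$ nearest to any point of $M_l$ is $o$, so
\begin{equation}\label{moment}
\EE\big[d(p,o)^2;\ p\in M_l\big]\le d^W(\mathrm{law}(p),\bar\mu)^2\le C\lambda_l^2.
\end{equation}
Coupling $p$ optimally with $\bar\mu$ and using Chebyshev's inequality, we get $\PP(p\in M_l)=m+O(\delta_l^2)$. Similarly,
\[
\PP(p\in M_l,\ p'\notin M_l)=O(\delta_l^2),
\]
since on this event one of $d(p,o)$ and $d(p,p')$ is at least $\lambda_l/(2\delta_l)$.

Condition on the event that all the points lie in $M_l$, and apply $f_l$ to them. By \eqref{moment} the resulting joint laws are tight. Along a subsequence they converge to the law of random vectors $\hat X_j,\hat Y_j$. The estimates above show that $\mu_j^{(l)}$ converges weakly to the law of $\hat X_j$, and that $\eta_j^{(l)}$ converges weakly to the law of $\hat Y_j$. The latter law is $\hat\nu_j$, by the definition of $\cB_j^l$ and \eqref{GH}. Again by \eqref{GH}, we have $\hat X_{j+1}=(1-t)\hat X_j+t\hat Y_j$. Set
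\begin{equation}\label{rescale}
X_j=(1-t)^{-j}\hat X_j,\qquad Y_j=t(1-t)^{-j-1}\hat Y_j.
\end{equation}
Then $X_{j+1}=X_j+Y_j$, $Y_j\sim\nu_j$ and $\hat X_{n+1}=X_{n+1}/L$. Conditions (A1)--(A3) for $\mu_0$, together with \eqref{moment} and $b_l\to0$, imply \eqref{input}.

\medskip\noindent\emph{Step 2: individual trajectories.}
Weak convergence does not detect the small masses in (A3) and (A4), so we also follow one trajectory for each $l$.

If (A3) fails, then with positive probability $x_{n+1}\in f_l^{-1}\{\|x\|_U<1-\rho\}$ while $x_0\notin f_l^{-1}\{\|x\|_E<1-\rho\}$. If (A4) fails, then with positive probability $x_0\in f_l^{-1}(\bar B(0,a/4))$ while $x_{n+1}\notin f_l^{-1}(\bar B(0,a/4))$. In either case, select an outcome $(x_j^l,y_j^l)_j$ in this event such that $(x_j^l,y_j^l)\in S_j^l$ and $x^l_{j+1}$ is $t$-intermediate between them, for all $j$.

Call a sequence $p_l\in M$ \emph{bounded} if $d(p_l,o)=O(\lambda_l)$, and say that it \emph{converges} to $p\in\RR^n$ if it is bounded and $f_l(p_l)\to p$. Pass to a subsequence so that each selected sequence either converges or satisfies $d(\cdot,o)/\lambda_l\to\infty$.

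Let $\hat\Gamma_j$ be the set of all limits of convergent sequences of pairs in $S_j^l$. It is cyclically monotone by \eqref{GH}, and it contains the support of the law of $(\hat X_j,\hat Y_j)$. Rescale it as in \eqref{rescale} to obtain a cyclically monotone set $\Gamma_j$. Proposition \ref{euclid} now applies.

We need two facts which prevent trajectories from escaping. Let $(p_l,q_l)\in S_j^l$.
\begin{enumerate}
\item[(a)] If a sequence of $t$-intermediate points between $p_l$ and $q_l$ is bounded, then $p_l$ and $q_l$ are bounded.
\item[(b)] If $p_l$ converges to an interior point $p$ of the convex hull of the first projection of $\hat\Gamma_j$, then $q_l$ is bounded.
\end{enumerate}
To prove them, write $d_l=d/\lambda_l$ and $\ell_l=d_l(p_l,q_l)$. For any convergent sequence $(p_l',q_l')\in S_j^l$, cyclical monotonicity gives
\begin{equation}\label{cross}
\ell_l^2\le d_l(p_l,q_l')^2+d_l(p_l',q_l)^2.
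\end{equation}
In case (a), the right side is at most $(t\ell_l+C)^2+((1-t)\ell_l+C)^2$. Since $t^2+(1-t)^2<1$, the numbers $\ell_l$ are bounded, and (a) follows.

In case (b), suppose that $\ell_l\to\infty$ along a subsequence. Then \eqref{cross} gives $d_l(p_l',q_l)\ge\ell_l-o(1)$. Fix $T>0$, and let $w_l$ be the point at $d_l$-distance $T$ from $p_l$ on a geodesic towards $q_l$. The triangle inequality gives $d_l(p_l',w_l)\ge T-o(1)$. A further subsequence of $w_l$ converges to $p+T\theta$ for some unit vector $\theta$. Thus $|p'-p-T\theta|\ge T$, that is,
\[
2T\ip{p'-p}\theta\le|p'-p|^2,
\]
for every $p'$ in the first projection of $\hat\Gamma_j$. But finitely many such points $p'$ contain $p$ in the interior of their convex hull. The maximum of $\ip{p'-p}\theta$ over these points has a positive lower bound independent of $\theta$. For large $T$ this is a contradiction, which proves (b).

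\medskip\noindent\emph{Step 3: the three conditions.}
Condition (A2) cannot fail, by Proposition \ref{euclid}(i) and the weak convergence of $\mu_{n+1}^{(l)}$.

Suppose that (A3) fails. Then $x_{n+1}^l$ is bounded. By (a) and descending induction, all the selected sequences converge. Rescaled as in \eqref{rescale}, their limits form a chain as in Proposition \ref{euclid}(iii), whose last point has $U$-norm at most $(1-\rho)L\le L-1$. Hence $x_0^l$ converges to a point of $\bar B(0,3/4)$. For large $l$ this contradicts the choice of $x_0^l$.

Suppose that (A4) fails. Then $x_0^l$ converges to a point of $\bar B(0,a/4)$. Use (b) and Proposition \ref{euclid}(ii) successively for $j=0,\dots,n$. They show that all the selected sequences converge, and that the rescaled limits of the $x_j^l$ stay in $\bar B(0,a/2)$. So $x_{n+1}^l$ converges to a point of norm at most $a/(2L)<a/4$. For large $l$ this contradicts the choice of $x_{n+1}^l$.
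\end{proof}

\subsection{The Contradiction}
Suppose that \eqref{BM} holds. Fix $l$ so large that Proposition \ref{trap} applies both to $(E,U)$ and, with its own sequence of balls, to $(U,E)$. We also take $l$ large enough that all the measures occurring there lie in $\cU$, that $1/l<\tau$, and that $10\delta_l<\min(\rho,a/4)$. For $0<b\le1/l$, put
\[
F_E(b)=\fm(\cA_E^l(b)),\qquad F_U(b)=\fm(\cA_U^l(b)).
\]

These numbers are positive. Indeed, the finitely supported measure
\[
m\Big[\big(1-\tfrac b2\big)(h_l)_*\Unif(V_E)+\tfrac b2\,\delta_o\Big]+\bar\mu'
\]
satisfies (A1)--(A4) with strict inequalities. By \eqref{GH}, moving its atoms by less than $\delta_l\lambda_l$ does not change the masses in (A2)--(A4). So all sufficiently close measures also belong to $\cA_E^l(b)$. The same applies to $U$.

On the other hand, $\bar B(0,a/4)$ lies in the cube of (A3). The sets $\cA_E^l(b)$ therefore decrease to the empty set as $b\to0$, and so do the sets $\cA_U^l(b)$. Since $\fm(\cU)<\infty$,
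\begin{equation}\label{zero}
F_E(b)\to0\quad\text{and}\quad F_U(b)\to0\qquad\text{as }b\to0.
\end{equation}

Choose compact sets $B_j\subset\cB_j^l$ of positive measure, independent of $b$. By inner regularity, choose a compact set $A_0\subset\cA_E^l(b)$ carrying at least half the measure of $\cA_E^l(b)$. Then choose successively compact sets $A_{j+1}\subset Z_t(A_j,B_j)$ carrying at least half the measure of $Z_t(A_j,B_j)$. All these sets lie in $\cU$, so \eqref{BM} gives
\[
\fm(A_{j+1})\ge\tfrac c2\,\fm(B_j)^t\,\fm(A_j)^{1-t}.
\]
By Proposition \ref{trap}, $A_{n+1}\subset\cA_U^l(b)$. We repeat the argument with $E$ and $U$ exchanged. Since $(1-t)^{n+1}=1/L$, we obtain a constant $c_0>0$, independent of $b$, such that
\[
F_U(b)\ge c_0F_E(b)^{1/L},\qquad F_E(b)\ge c_0F_U(b)^{1/L}.
\]
Both numbers are positive, so both are at least $c_0^{L/(L-1)}$. This contradicts \eqref{zero} and proves Theorem \ref{main}.\qed

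\section{One Dimensional Setting}\label{one}

By Corollary \ref{nowhere}, it remains to prove Theorem \ref{iff} when $M$ is a closed interval, possibly unbounded, or a circle. We only need to combine known results.

Gaussian measures are log-concave \cite{Bor}, and so are their normalized restrictions to convex sets. The relative entropy with respect to a log-concave probability measure on a separable Hilbert space is displacement convex \cite[Section 9.4]{AGS}. Such a measure therefore has generalized $\Ric\ge0$ on its support, which is closed and convex.

\subsection{Intervals}
Quantile functions identify $\cP_2(I)$ isometrically with the closed convex set $\mathcal G_I\subset L^2(0,1)$ of nondecreasing functions with values in $I$. Take a Gaussian measure with full support in $C^1[0,1]$, and condition it on the nonempty open convex set
\[
\{g:\ g'>0,\ \ g([0,1])\subset\operatorname{int}I\}.
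\]
This set is $L^2$-dense in $\mathcal G_I$. The conditioned measure is thus log-concave, and its support in $L^2$ is exactly $\mathcal G_I$.

\subsection{The Circle}
By scaling, take $M=\mathbb T=\RR/\mathbb Z$. Let $\mathcal C\subset L^2(\mathbb T)$ be the compact convex set of mean zero functions $h$ for which $x+h(x)$ is nondecreasing on $\RR$. Each lifted quantile function has the form $g(x)=x+c+h(x)$ with $c\in\RR$ and $h\in\mathcal C$. By \cite{DSS},
\[
d^W(\mu,\nu)=\min_{\theta\in\RR}\|g_\mu-g_\nu(\cdot+\theta)\|_{L^2(0,1)}.
\]
Hence $\cP_2(\mathbb T)$ is the metric quotient of $\mathbb T\times\mathcal C$ by the isometric circle action $\theta\cdot(c,h)=(c+\theta,h(\cdot+\theta))$.

Let $\xi_k,\xi_k'$ be independent standard Gaussians, and condition the random function
\[
h(x)=\sum_{k\ge1}e^{-k}(\xi_k\cos2\pi kx+\xi_k'\sin2\pi kx)
\]
on the event $\min h'>-1$. Its law is then log-concave and invariant under shifts, and has support $\mathcal C$. Ricci lower bounds tensorize for compact nonbranching spaces \cite[Proposition 4.16]{St1}. So the product of this law with Lebesgue measure is an invariant measure on $\mathbb T\times\mathcal C$ with generalized $\Ric\ge0$.

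The bound passes to the quotient by the usual lifting argument; compare \cite{LV}. Given two measures on the quotient, take their invariant lifts. These have the same entropies. They also have the same mutual distance, as one sees by lifting an optimal coupling to pairs of nearest representatives and averaging over the group. Join the lifts by a geodesic along which the entropy inequality holds. Its projection is a geodesic, and projection does not increase relative entropy. This completes the proof of Theorem \ref{iff}.\qed

\medskip
The same quotient argument shows that Corollary \ref{nowhere} is sharp in one respect. Let $M$ be closed with nonnegative Ricci curvature. Push the volume of $M^N$ forward under $(x_i)\mapsto\frac1N\sum\delta_{x_i}$. The result has generalized $\Ric\ge0$, and for any $\delta>0$ its support is $\delta$-dense in $\cP_2(M)$ once $N$ is large. Our proof does not apply to it, because (A3) and (A4) are then incompatible for small $b$. We do not know whether, in dimension at least two, every measure with a lower Ricci bound and sufficiently dense support is carried by uniform $N$-point configurations for some $N$.

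\end{document}
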